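# Exact and Optimal Weak-Instrument Robust Tests under Balanced Pleiotropy in Two-Sample Summary-Data Mendelian Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson–Rubin, Kleibergen and conditional likelihood ratio tests protect Mendelian randomization (MR) against weak instruments, but they require every instrument to be valid. We allow each of the $L$ instruments to have a direct effect on the outcome, with an unknown symmetric distribution. We construct a test whose size is exactly $\alpha$ for every $L\ge 2$, every instrument strength and every such distribution. We then derive the asymptotic power envelope of similar tests and show that our test attains it without knowing the distribution of the strengths or of the direct effects. Attainment holds whenever the average strength exceeds $L^{-1/2}$ by a slowly growing factor. When strength is spread diffusely, it also holds at the order $L^{-1/2}$ itself, where the effect cannot be consistently estimated. For bounded effects with a small continuous component, the envelope bounds all level-$\alpha$ tests.

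## 1 Introduction

Two-sample summary-data MR estimates the effect of an exposure on an outcome from two genome-wide association studies (GWAS), with single nucleotide polymorphisms (SNPs) serving as instruments. Two difficulties usually arrive together. Most SNPs are weakly related to the exposure, and many affect the outcome through other pathways, which is called pleiotropy.

Wang and Kang (2022) dealt with the first difficulty. They adapted the tests of Anderson and Rubin (1949), Kleibergen (2002) and Moreira (2003) to summary data, obtaining mrAR, mrK and mrCLR. These tests control size at any instrument strength if no instrument is pleiotropic. In their own application, however, mrAR rejected every value of the effect, and they left simultaneous robustness to weak and invalid instruments for future work.

The standard model for widespread pleiotropy takes the direct effects to be random and balanced around zero (Bowden et al., 2017). The robust adjusted profile score (Zhao et al., 2020) and the debiased inverse-variance weighted (dIVW) estimator (Ye et al., 2021) accommodate this model. Their guarantees are asymptotic and require enough strength for consistent estimation. Zhao et al. (2019) gain precision with empirical Bayes weights, using a parametric prior for the strengths and normal direct effects apart from outliers. Patel et al. (2024) insert an estimated normal overdispersion variance into Kleibergen's statistic and study its coverage by simulation. To our knowledge, neither an efficient test with finite-sample validity nor the best achievable power is known for this model.

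We provide both. Theorem 1 gives an exact test, which we call mrCS because it is built from corrected scores. Theorem 2 gives the power envelope, and Theorem 3 shows that mrCS attains it. Exactness therefore costs no first-order power, and neither does ignorance of the distributions of strength and pleiotropy. Proposition 1 shows that dIVW is efficient when all effects are normal and can be arbitrarily inefficient otherwise.

The construction uses three existing ideas. Corrected scores for normal measurement error are due to Stefanski (1989) and Nakamura (1990). Regularized weighting of a continuum of moments follows Carrasco and Florens (2000). Tracking the conditional rejection probability of a Gaussian test with a bounded martingale was used by Martinez-Taboada and Ramdas (2026) for the mean of bounded data. The main new step is to prove that a family of *bounded* corrected scores carries all the information available to a similar test, including when the instruments become weak. Related efficiency theory for errors-in-variables models appears in Bickel and Ritov (1987) and Tsiatis and Ma (2004). All proofs are in the Appendix.

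## 2 Setup and Method

### 2.1 Review: Summary Data with Balanced Pleiotropy

For SNP $j=1,\dots,L$, divide both the SNP–exposure and the SNP–outcome estimates by the known standard error of the former. Call the result $Z_j=(X_j,Y_j)$. The model is

$$X_j=\gamma_j+e_j,\qquad Y_j=\beta\gamma_j+W_j. \tag{1}$$

Here $\beta$ is the exposure effect and $\gamma_j$ is the strength of SNP $j$. The term $W_j$ is the sum of its direct effect and the sampling error of the outcome GWAS.

**Assumption 1.** The triples $(\gamma_j,W_j,e_j)$ are independent across $j$, and $e_j\sim N(0,1)$ is independent of $(\gamma_j,W_j)$.

**Assumption 2.** For each $j$, the pairs $(\gamma_j,W_j)$ and $(\gamma_j,-W_j)$ have the same distribution.

Assumption 1 is the usual model for independent SNPs and non-overlapping GWAS. Assumption 2 expresses balanced pleiotropy. The $\gamma_j$ may be arbitrary constants, including zero. The law of $W_j$ may vary with $j$, may depend on $\gamma_j$, and need not have any moments. Valid instruments and normal random effects are special cases.

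### 2.2 An Exact Test for the Exposure Effect

We test $H_0:\beta=b$. With valid instruments, one conditions on a statistic that is sufficient for $\gamma_j$ and independent of $Y_j-bX_j$. When $b\ne0$, that statistic depends on the variance of $W_j$, and the independence depends on normality. We replace conditioning by exact moment conditions. For $(u,v)\in\mathbb R^2$, define

$$f_{u,v}(x,y)=\tfrac12\Big[e^{(u+bv)^2/2}\cos\{(u+bv)x-vy\}-e^{(u-bv)^2/2}\cos\{(u-bv)x+vy\}\Big] \tag{2}$$

and $d_{u,v}=-\partial f_{u,v}/\partial b$.

**Lemma 1.** *Under Assumption 1, with $R_j=W_j+(\beta-b)\gamma_j$,*

$$E\{f_{u,v}(Z_j)\mid\gamma_j,W_j\}=\sin(u\gamma_j)\sin(vR_j),\qquad E\{d_{u,v}(Z_j)\mid\gamma_j,W_j\}=v\gamma_j\sin(u\gamma_j)\cos(vR_j).$$

*If Assumption 2 and $H_0$ also hold, then $Ef_{u,v}(Z_j)=0$.*

Let $\omega$ be the normal law on $\mathbb R^2$ with mean zero and covariance $I_2/\{4(1+b^2)\}$, and let $\mathcal H=L^2(\omega)$. Write $\mathbf f(z)$, $\mathbf d(z)$ and $\mathbf c(z)$ for the elements of $\mathcal H$ that send $(u,v)$ to $f_{u,v}(z)$, $d_{u,v}(z)$ and $uv\cos(vy)$. Since $f_{u,v}^2\le e^{(1+b^2)(u^2+v^2)}$, we have $\|\mathbf f(z)\|^2\le2$.

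Fix a sequence $m=m_L\ge2$ with $m\to\infty$ and $m=O(\log L)$. It may grow arbitrarily slowly. Put $n=\lceil L/m\rceil$ and $N=L-n$, and order the SNPs without reference to the data. The test has two steps.

**Step 1: learn a score.** From the first $n$ SNPs, compute

$$\hat\Sigma=\frac1n\sum_{j\le n}\mathbf f(Z_j)\otimes\mathbf f(Z_j)+\frac1m\,\mathrm{Id},\qquad \hat\ell=\frac1n\sum_{j\le n}\Big\{\mathbf d(Z_j)+\frac{m^2}{\sqrt L}\,\mathbf c(Z_j)\Big\}.$$

Set $\hat w=\hat\Sigma^{-1}\hat\ell/\langle\hat\ell,\hat\Sigma^{-1}\hat\ell\rangle^{1/2}$, with $\hat w=0$ if $\hat\ell=0$, and $\hat f(z)=\langle\hat w,\mathbf f(z)\rangle$. Then $\|\hat w\|^2\le m$ and $|\hat f|\le B:=\sqrt{2m}$. This step amounts to solving an $n\times n$ linear system. The term $\mathbf c$ supplies a default direction when the instruments are too weak for $\mathbf d$ to be informative.

**Step 2: calibrate it.** Let $z_\alpha=\Phi^{-1}(1-\alpha)$. Take $A=(z_\alpha,\infty)$ for a one-sided test and $A=\{|x|>z_{\alpha/2}\}$ for a two-sided test. Define $\Psi(\tau,x)=P\{N(x,1-\tau)\in A\}$, $\zeta_k=\hat f(Z_{n+k})$ and $S_k=N^{-1/2}\sum_{i\le k}\zeta_i$. Starting from $T_0=\alpha$, put

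$$T_k=T_{k-1}+h_k\zeta_k,\qquad k=1,\dots,N, \tag{3}$$

where $h_k$ is $N^{-1/2}\,\partial_x\Psi\{(k-1)/N,S_{k-1}\}$, truncated so that

$$B|h_k|\le\min\{T_{k-1},\,1-T_{k-1},\,m/\sqrt L\}.$$

Every $T_k$ lies in $[0,1]$. The mrCS test rejects $H_0$ with probability $T_{\rm mrCS}=T_N$.

**Theorem 1.** *Suppose Assumptions 1 and 2 and $H_0$ hold. Then $E\,T_{\rm mrCS}=\alpha$ for every $L\ge2$. If $K$ SNPs violate Assumption 2 in an arbitrary way, then $|E\,T_{\rm mrCS}-\alpha|\le Km/\sqrt L$.*

### 2.3 The Power Envelope and Its Attainment

For power, we treat the SNP effects as a random sample. A *design* is a law $\Pi$ for a strength $\gamma$ and a direct effect $a$ that is invariant under a sign change of either coordinate. The pairs $(\gamma_j,a_j)$ are drawn independently from $\Pi$, and $W_j=a_j+\sigma\varepsilon_j$ with independent standard normal $\varepsilon_j$. The constant $\sigma>0$ may include a normal component of pleiotropy, and mrCS does not use it. Symmetry in $\gamma$ reflects the arbitrary coding of alleles, to which mrCS is invariant.

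Write $p_{\beta,\Pi}$ for the density of $Z_j$. Let $\kappa=E\gamma^2$, which is the expected first-stage $F$ statistic minus one.

**Assumption 3.** The designs $\Pi_L$ have $0<\kappa_L<\infty$, and one of the following holds.

- **(D1)** The $\Pi_L$ are arbitrary designs supported in a common bounded set.
- **(D2)** $\Pi_L=\Pi$ is fixed and otherwise arbitrary.
- **(D3)** $\gamma$ and $a$ are independent, the law of $a$ is fixed and arbitrary, $|\gamma|$ is uniformly bounded, and $\kappa_L\to0$.

**Assumption 4.** For some $c>0$ and each large $L$, one of the following holds.

- **(i)** $\kappa_L\ge c\,m^3/\sqrt L$.
- **(ii)** $\kappa_L\ge c/\sqrt L$, $\gamma$ and $a$ are independent, and $E\gamma^4\le\kappa_L/m$.

Condition (i) is automatic under (D2). Condition (ii) covers weak identification, for example $\gamma=L^{-1/4}g$ with $g$ bounded.

Define the information per SNP as

$$I(\Pi)=\sup_{f}\frac{\big(\int f\,\partial_\beta p_{\beta,\Pi}|_{\beta=b}\big)^2}{\int f^2\,p_{b,\Pi}}, \tag{4}$$

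where $f$ ranges over the nonzero finite linear combinations of the $f_{u,v}$. We consider the alternatives

$$\beta_L=b+t\{L\,I(\Pi_L)\}^{-1/2}. \tag{5}$$

A test is *similar* if it rejects with probability $\alpha$ under $\beta=b$ for every design. It has *level $\alpha$* if these probabilities are at most $\alpha$. By Theorem 1, mrCS is similar.

**Theorem 2 (power envelope).** *Under Assumption 3, $I(\Pi_L)/\kappa_L^2$ is bounded away from zero and infinity for large $L$. Moreover, the following hold for $t>0$.*

*(a) Under Assumption 4, every sequence of similar tests has limiting power at most $\Phi(t-z_\alpha)$ at $(\beta_L,\Pi_L)$.*

*(b) Suppose Assumption 4 and (D1) hold, and $\Pi_L\ge\epsilon_LU$ as measures, where $\sqrt L\,\epsilon_L\to\infty$ and $U$ is a fixed design with bounded support and a Lebesgue density. Then the same bound holds for every sequence of level-$\alpha$ tests.*

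*(c) If $\sqrt L\,\kappa_L\to0$, every sequence of level-$\alpha$ tests has limiting power at most $\alpha$ against each fixed $\beta$.*

The condition in (b) asks only that somewhat more than $\sqrt L$ of the SNPs draw their effects from a continuous distribution. Part (c) is the counterpart of the threshold that Mikusheva and Sun (2022) found for valid instruments.

**Theorem 3 (attainment).** *Under Assumptions 3 and 4, for every $t\in\mathbb R$, at $(\beta_L,\Pi_L)$ we have*

$$E\,T_{\rm mrCS}\to P\{N(t,1)\in A\},\qquad E\{T_{\rm mrCS}(1-T_{\rm mrCS})\}\to0.$$

*In particular, the one-sided mrCS test attains the envelope $\Phi(t-z_\alpha)$.*

The envelope applies to competitors that are tailored to the true $\Pi_L$, while mrCS has no knowledge of it. Under (D1) the sequence of designs is arbitrary, so attainment is uniform over the bounded designs that satisfy Assumption 4. When $\sqrt L\kappa_L$ stays bounded, the alternatives (5) do not approach $b$, and the test is still optimal under condition (ii).

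### 2.4 Additional Properties of mrCS

First, draw one uniform variable $V$ on $[0,1]$ and retain each $b$ with $T_{\rm mrCS}(b)\le V$. This confidence set has coverage exactly $1-\alpha$. If all $\gamma_j=0$, every $b$ is a true null, so by Fatou's lemma the set is unbounded with probability at least $1-\alpha$. This is the behavior that Dufour (1997) showed to be necessary.

Second, randomization can be avoided. Run the test at level $\alpha(1-\eta)$ and reject when $T_{\rm mrCS}\ge1-\eta$. Markov's inequality gives level $\alpha$, and by Theorem 3 the limiting power is that of the randomized test at level $\alpha(1-\eta)$.

Third, exactness extends to some directional pleiotropy. Suppose the $W_j$ are identically distributed and independent of the $\gamma_j$, but not symmetric. Then the differences $(Z_{2j}-Z_{2j-1})/\sqrt2$ satisfy Assumptions 1 and 2, and Theorem 1 applies to them.

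## 3 Comparison with Existing Methods

Consider a fixed design in which $\gamma$ and $W$ are independent and $W$ has density $h$ and variance $\sigma_W^2<\infty$. The dIVW estimator $\sum X_jY_j/\sum(X_j^2-1)$ has asymptotic variance $1/(LI_0)$ at $\beta=b$, where

$$I_0=\frac{\kappa^2}{(1+\kappa)(\sigma_W^2+b^2)+b^2}.$$

**Proposition 1.** *(a) $I(\Pi)\ge I_0$, with equality if $\gamma$ and $W$ are both normal.*

*(b) If $b=0$, then $I(\Pi)=E[\{E(\gamma\mid X)\}^2]\int h'^2/h$. In this case $I(\Pi)=I_0$ only if $\gamma$ and $W$ are both normal, and the ratio $I(\Pi)/I_0$ is unbounded over designs.*

For given variances, normal effects are therefore the hardest case. Away from normality, mrCS exploits both the sparsity of the strengths and the shape of the pleiotropy distribution.

Proposition 1 also gives the price of allowing pleiotropy. Suppose $\gamma$ is normal and all instruments are valid, so $\sigma_W=\sigma$. A direct calculation gives mrK the local noncentrality

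$$\frac{L(\beta-b)^2\kappa^2}{\kappa(\sigma^2+b^2)+\sigma^2}.$$

The noncentrality of mrCS is the same with $2b^2$ added to the denominator, and by Theorem 2 no similar test can avoid this term. The relative loss is zero for the null of no effect and vanishes as $\kappa$ grows.

Finally, exactness alone can be had more simply by data fission (Leiner et al., 2025; see Ma et al., 2023, for a related device in MR). Draw $\xi_j\sim N(0,1)$, and set $X_j^+=X_j+c\xi_j$ and $X_j^-=X_j-\xi_j/c$. Under $H_0$, the residual $Y_j-bX_j^-$ is symmetric given $X_j^+$, so a sign-flip test based on $\sum X_j^+(Y_j-bX_j^-)$ is exact. With $D=(1+\kappa)(\sigma_W^2+b^2)$, its information at the best $c$ is $\kappa^2/(\sqrt D+|b|)^2$, whereas $I_0=\kappa^2/(D+b^2)$. This test loses power at every $b\neq0$, and it can discard nearly half the information even in the normal case.

## 4 Summary, Limitations, and Recommendations

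Under balanced pleiotropy of unknown form, a single test has exact size at all instrument strengths and is asymptotically most powerful among similar one-sided tests.

The results have several limits.

- Exactness relies on independent SNPs, normal exposure estimates with known standard errors, and instrument selection that does not use the same data.
- Optimality is asymptotic in $L$ and assumes a common $\sigma$. We report no simulations, and with few SNPs the sample split and the truncation in (3) may cost substantial power.
- For $\kappa_L$ between the orders $L^{-1/2}$ and $m^3L^{-1/2}$, optimality is proved only under Assumption 4(ii).
- The bound for non-similar tests is proved only under the conditions of Theorem 2(b).
- Tests that are valid for a narrower class of direct effects may exceed the envelope.

When mrAR returns an empty set and the pleiotropy is plausibly balanced, mrCS remains valid where mrK and mrCLR have no guarantee. It is best suited to genome-wide analyses with many SNPs. An analyst who wishes to allow up to $K$ arbitrary outliers can lower the nominal level by $Km/\sqrt L$.

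## Appendix: Proofs

### A.1 Proofs of Lemma 1 and Theorem 1

For real $\xi$ and $c$, we have $e^{\xi^2/2}E\cos\{\xi(\gamma+e)+c\}=\cos(\xi\gamma+c)$. Since $Y-b\gamma=R$, the conditional mean of (2) is

$$\tfrac12\{\cos(u\gamma-vR)-\cos(u\gamma+vR)\}=\sin(u\gamma)\sin(vR).$$

Differentiating in $b$ gives the second identity. Under $H_0$ we have $R=W$, and Assumption 2 makes the mean zero. This proves Lemma 1.

By Fubini's theorem, $\langle w,\mathbf f(Z_j)\rangle$ has null mean zero for every $w\in\mathcal H$. Both $\hat w$ and $h_k$ are functions of $Z_1,\dots,Z_{n+k-1}$. Hence $E(h_k\zeta_k)=0$ whenever SNP $n+k$ satisfies Assumption 2. For any other SNP, $|h_k\zeta_k|\le m/\sqrt L$. Summing (3) proves Theorem 1. ∎

### A.2 Two Lemmas

Write $\theta=(\gamma,a)$ and $\Lambda\theta=(\gamma,b\gamma+a)$. Let $\phi_0(z)=\phi(x)\phi_\sigma(y)$ be the density of $N\{0,\mathrm{diag}(1,\sigma^2)\}$, and set

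$$k_\beta(z;\theta)=\tfrac14\sum_{i,j=\pm1}\phi_0(x-i\gamma,\;y-i\beta\gamma-ja),$$

so that $p_{\beta,\Pi}=\int k_\beta\,d\Pi$. Put $p_L=p_{b,\Pi_L}$, $\dot p_L=\partial_\beta p_{\beta,\Pi_L}|_{\beta=b}$ and $s_L=\dot p_L/(\kappa_Lp_L)$. Let $\nu_L$ be the probability measure $\gamma^2\Pi_L(d\theta)/\kappa_L$. A function is *even* if it is invariant under $z\mapsto-z$. All these densities and all $f_{u,v}$ are even. Lemma 1 gives

$$\int f_{u,v}\,k_\beta(\cdot\,;\theta)=e^{-\sigma^2v^2/2}\sin(u\gamma)\cos(va)\sin\{v(\beta-b)\gamma\}. \tag{6}$$

It suffices to prove each limit statement along a further subsequence of an arbitrary subsequence. We may therefore assume that $\Pi_L\to\Pi$ and $\nu_L\to\nu$ weakly, since both sequences are tight, and that the same condition of Assumption 4 holds for all $L$. Let $p=p_{b,\Pi}>0$. Then $p_L\to p$ pointwise and in $L^1$. Let $\mathcal F$ be the closed span of the $f_{u,v}$ in $L^2(p)$, with orthogonal projection $P_{\mathcal F}$. The symbol $L^2$ alone refers to Lebesgue measure, and $c,C$ denote positive constants.

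**Lemma 2.** *(a) There is an even $s\in L^2(p)$ with mean zero such that $s_L\sqrt{p_L}\to s\sqrt p$ in $L^2$. Moreover, $J:=\|P_{\mathcal F}s\|_{L^2(p)}^2>0$.*

*(b) Suppose Assumption 4 holds and $\sqrt L\kappa_L(\beta_L-b)\to t'$. Put $q_L=p_{\beta_L,\Pi_L}$. Along a subsequence,*

$$2\sqrt L\,(\sqrt{q_L}-\sqrt{p_L})\to t'\tilde s\sqrt p\quad\text{in }L^2,$$

*where $\tilde s$ is even, has mean zero and satisfies $P_{\mathcal F}\tilde s=P_{\mathcal F}s$.*

*Proof.* Consider (D2) first. By Cauchy–Schwarz,

$$\frac{(\partial_\beta p_{\beta,\Pi})^2}{p_{\beta,\Pi}}\le\int\gamma^2\phi(x-\gamma)\frac{\phi_\sigma'^2}{\phi_\sigma}(y-\beta\gamma-a)\,d\Pi.$$

Both sides are continuous in $\beta$, and the right side integrates to $\kappa/\sigma^2$ for every $\beta$. So the Fisher information is finite and continuous, and the model is differentiable in quadratic mean (van der Vaart, 1998, Lemma 7.6). The convergence claims follow with $\tilde s=s=s_L$.

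Now consider (D1) and (D3). Averaging over the sign of $\gamma$ and using $\cosh\ge1$ gives $p_L\ge c\,\phi(x)h_L(y)$, where $h_L$ is the density of $W$. Under (D1) the same argument gives $h_L\ge c\phi_\sigma$, so $p_L\ge c\phi_0$. Under (D3) we have $p=\phi(x)h(y)$ with $h=h_L$, so $p_L\ge cp$.

The function $\partial_\beta k_\beta$ is smooth and even in $\gamma$ and vanishes at $\gamma=0$. Hence it equals $\gamma^2j_\beta(z;\theta)$, with $j$ continuous in $(\beta,\theta)$. For bounded $\beta$ and $\gamma$,

$$|j_\beta(z;\theta)|\le C\sum_\pm\phi_0(x,y\pm a)\,e^{C(|x|+|y\pm a|)}.$$

It follows that $|\int j_\beta\,d\nu_L|/\sqrt{p_L}$ is bounded by one fixed function in $L^2$. Under (D1) this is immediate. Under (D3), the $a$-marginal of $\nu_L$ is the fixed law $H$ of $a$, and Cauchy–Schwarz bounds the square by the integrable function $C\int\phi_0(x,y-a)e^{2C(|x|+|y-a|)}\,dH(a)$.

Since $s_Lp_L=\int j_b\,d\nu_L$, dominated convergence gives the convergence in (a), with $sp=\int j_b\,d\nu$. Next,

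$$q_L-p_L=\kappa_L(\beta_L-b)\int_0^1\!\!\int j_{b+\tau(\beta_L-b)}\,d\nu_L\,d\tau. \tag{7}$$

Under Assumption 4 the $\beta_L$ are bounded, so we may suppose $\beta_L\to\beta_\infty$. Dominated convergence gives $\sqrt L(q_L-p_L)/\sqrt{p_L}\to t'\tilde s\sqrt p$ in $L^2$, where

$$\tilde sp=\int_0^1\!\!\int j_{b+\tau(\beta_\infty-b)}\,d\nu\,d\tau.$$

Multiplying by $2\sqrt{p_L}/(\sqrt{q_L}+\sqrt{p_L})$, which is at most 2 and tends to 1, gives the convergence in (b). Both $s$ and $\tilde s$ have mean zero because $\int j_\beta\,dz=0$.

Under condition (i), $\beta_\infty=b$ and $\tilde s=s$. Under condition (ii), $\int\gamma^2d\nu_L\to0$, so $\nu$ is concentrated on $\{\gamma=0\}$. By (6), $\int f_{u,v}j_\beta$ does not depend on $\beta$ when $\gamma=0$. Hence $\tilde s-s\perp\mathcal F$.

Finally, in all three cases, (6) gives

$$\int f_{u,v}\,s\,p=v\,e^{-\sigma^2v^2/2}\int\frac{\sin(u\gamma)}{\gamma}\cos(va)\,d\nu.$$

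Divided by $uv$, this tends to 1 as $(u,v)\to0$. Thus $J>0$. ∎

Call $\mu$ a *null direction* if it is an $L^1$ limit of functions $\int k_b(\cdot\,;\theta)\,d\eta(\theta)$, where each $\eta$ is a finite signed measure of total mass zero. By (6), every null direction integrates each $f_{u,v}$ to zero. The next lemma is the converse. It shows that the moments (2) miss nothing.

**Lemma 3.** *Let $\psi\in L^2(p)$ be even, have mean zero and be orthogonal to $\mathcal F$. For every $\epsilon>0$ there is a null direction $\mu$ such that*

$$\|\mu/p-\psi\|_{L^2(p)}\le\epsilon\qquad\text{and}\qquad \mu/\sqrt{p_L}\to\mu/\sqrt p\ \text{ in }L^2.$$

*Under (D1), for any design $U$ with bounded support and a density, one may take $\mu=\int k_b\,g\,dU$ with $g$ bounded and sign-invariant and $\int g\,dU=0$.*

*Proof under (D2) and (D3).* Take $\mu=\psi p$. Since $p_L\ge cp$, the $L^2$ convergence holds by dominated convergence. It remains to show that $\mu$ is a null direction.

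Let $K$ be a Schwartz probability density on $\mathbb R^2$ that is even in each coordinate and has a compactly supported Fourier transform $\hat K$. Let $K_\delta$ be the density of $\delta\Lambda\theta$ for $\theta\sim K$. Then $\mu*K_\delta\to\mu$ in $L^1$ as $\delta\to0$. The ratio $\hat K_\delta/\hat\phi_0$ is smooth and compactly supported, so it is the Fourier transform of a Schwartz function $\tilde K_\delta$. Since $\det\Lambda=1$,

$$\mu*K_\delta=\int\phi_0(\cdot-\Lambda\theta)\,g(\theta)\,d\theta,\qquad g=(\mu*\tilde K_\delta)\circ\Lambda\in L^1.$$

The function $g$ is even, and

$$\hat g(u,v)=\hat\mu(u-bv,v)\,\hat K(\delta u,\delta v)\,e^{(u-bv)^2/2+\sigma^2v^2/2}.$$

Because $\mu$ is even, $\hat\mu$ is its cosine transform. Comparing with (2),

$$\hat g(u,-v)-\hat g(u,v)=2\hat K(\delta u,\delta v)\,e^{\sigma^2v^2/2}\int f_{u,v}\,\mu=0.$$

So $g$ is invariant under a sign change of either coordinate, and $\int g=\int\mu=0$. Therefore $\mu*K_\delta=\int k_b\,g\,d\theta$, as required.

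*Proof under (D1).* Here $c\phi_0\le p\le\phi_0e^{C|z|}$. Let $\mathcal N$ be the space of functions $p^{-1}\int k_b\,g\,dU$ with $g$ bounded and sign-invariant. It consists of even elements of $L^2(p)$ and is orthogonal to $\mathcal F$. We claim that every even $f\in L^2(p)$ orthogonal to $\mathcal N$ belongs to $\mathcal F$.

Since $f\in L^2(\phi_0)$, the function $F(\theta)=\int f(z)\phi_0(z-\Lambda\theta)\,dz$ is entire and even. Orthogonality to $\mathcal N$ says that $F(\gamma,a)+F(\gamma,-a)=0$ for $U$-almost every $\theta$. By analyticity this holds everywhere. So the Taylor series of $F$ contains only monomials $\gamma^ia^j$ with $i$ and $j$ both odd.

Let $f=\sum_kf_k$ be the decomposition of $f$ by Hermite degree in $L^2(\phi_0)$. The mean of the polynomial $f_k$ under $\phi_0(\cdot-\Lambda\theta)$ is the degree-$k$ part of $F$. For odd $i$ and $j$, consider the polynomial

$$\partial_u^i\partial_v^j\{e^{\sigma^2v^2/2}f_{u,v}\}\big|_{u=v=0}.$$

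By Lemma 1 it has mean $\pm\gamma^ia^j$. It lies in $\mathcal F$, because $p$ has all moments and so the difference quotients converge in $L^2(p)$. A polynomial is determined by its Gaussian means. Hence every $f_k$ lies in $\mathcal F$.

For $0<r<1$, define

$$O_rf(z)=Ef\big(rz+\sqrt{1-r^2}\,Z_0\big)=\sum_kr^kf_k(z),\qquad Z_0\sim\phi_0.$$

Choose $q>2$ with $r^2(q-1)<1$. The ratio $p/\phi_0$ has all moments under $\phi_0$. Hölder's inequality and Gaussian hypercontractivity (Nelson, 1973) therefore give

$$\|f_k\|_{L^2(p)}\le C_q\|f_k\|_{L^q(\phi_0)}\le C_q(q-1)^{k/2}\|f\|_{L^2(\phi_0)}.$$

So the series converges in $L^2(p)$, and $O_rf\in\mathcal F$.

By Jensen's inequality, $\int(O_rf)^2p\le\int f^2p^{(r)}$, where $p^{(r)}$ is the null density of the design $\Pi$ scaled by $r$. In the inner product given by $\mathrm{diag}(1,\sigma^{-2})$,

$$\frac{p^{(r)}(z)}{\phi_0(z)}=\int\cosh\big(r\langle z,\Lambda\theta\rangle\big)\,e^{-r^2|\Lambda\theta|^2/2}\,d\Pi\le C\,\frac{p(z)}{\phi_0(z)},$$

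with $C$ independent of $r$, because $\Pi$ has bounded support. Thus the operators $O_r$ are uniformly bounded on $L^2(p)$. They converge to the identity on bounded continuous functions, and hence on all of $L^2(p)$. So $f=\lim_{r\to1}O_rf\in\mathcal F$, which proves the claim.

The claim implies that $\psi$ lies in the closure of $\mathcal N$. Approximate $\psi$ by $p^{-1}\int k_b\,g\,dU$. Since $\psi$ has mean zero, $\int g\,dU$ is then close to zero, and we subtract it from $g$. The resulting $\mu$ satisfies $|\mu|\le C\phi_0e^{C|z|}$. Together with $p_L\ge c\phi_0$, this gives the $L^2$ convergence. ∎

### A.3 Proof of Theorem 2

**The information.** We first show that

$$I(\Pi_L)/\kappa_L^2\to J. \tag{8}$$

Inserting a fixed $f$ into (4), using Lemma 2(a), and then optimizing over $f$ shows that the lower limit is at least $J$. For the upper limit, apply Lemma 3 to $\psi=s-P_{\mathcal F}s$. For every $f$ in the span of the $f_{u,v}$,

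$$\Big|\int f s_Lp_L\Big|=\Big|\int f\,(s_Lp_L-\mu)\Big|\le\|f\|_{L^2(p_L)}\,\big\|s_L\sqrt{p_L}-\mu/\sqrt{p_L}\big\|_{L^2}.$$

The last norm has limit at most $\sqrt J+\epsilon$. This proves (8), and with it the first assertion of the theorem. In particular, the alternatives (5) satisfy Lemma 2(b) with $t'=t/\sqrt J$.

**Parts (a) and (b).** Let $\varphi_L$ be the tests. Apply Lemma 3 to $\psi=\tilde s-P_{\mathcal F}\tilde s$, and put $\bar p_L=p_L+t'\mu/\sqrt L$. We claim that, for large $L$,

$$\int\varphi_L\,\bar p_L^{\otimes L}\le\alpha. \tag{9}$$

In case (b), $\Pi_L+t'L^{-1/2}gU$ is a design for large $L$, and $\bar p_L$ is its null density. So (9) is the level condition.

In case (a), consider the integral of $\varphi_L$ against the $L$-fold product of a linear combination of finitely many null densities. This is a polynomial in the weights, and it equals $\alpha$ on the simplex. It therefore equals $\alpha$ for all weights summing to one, including negative weights. By the definition of a null direction, $\bar p_L$ is an $L^1$ limit of such combinations. So (9) holds with equality.

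The function $\bar p_L$ may be negative, so we replace it by a density. Write $\bar p_L=p_L(1+x_L)$. Then $x_L\to0$ pointwise, and $\sqrt{Lp_L}\,x_L\to t'\mu/\sqrt p$ in $L^2$. Consequently

$$\int\bar p_L^{\,-}\le\int p_Lx_L^2\,1\{|x_L|>1\}=o(1/L).$$

The density $r_L=\bar p_L^{\,+}/\int\bar p_L^{\,+}$ is thus within $o(1/L)$ of $\bar p_L$ in $L^1$. By (9), the tests have rejection probability at most $\alpha+o(1)$ under $r_L^{\otimes L}$.

The ratio $2\{\sqrt{(1+x)^+}-1\}/x$ is bounded and tends to 1 as $x\to0$. Hence $2\sqrt L(\sqrt{r_L}-\sqrt{p_L})\to t'\mu/\sqrt p$ in $L^2$, and by Lemma 2(b),

$$2\sqrt L\,(\sqrt{q_L}-\sqrt{r_L})\to\xi:=t'(\tilde s-\mu/p)\sqrt p,\qquad\|\xi\|_{L^2}\le t+t'\epsilon.$$

Since $r_L\to p>0$, this convergence implies the Lindeberg condition

$$L\int(\sqrt{q_L}-\sqrt{r_L})^2\,1\{|\sqrt{q_L}-\sqrt{r_L}|>\delta\sqrt{r_L}\}\to0\quad\text{for every }\delta>0.$$

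By Le Cam's second lemma, the log-likelihood ratio of $q_L^{\otimes L}$ to $r_L^{\otimes L}$ is then asymptotically $N(-\|\xi\|^2/2,\|\xi\|^2)$ under $r_L^{\otimes L}$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\|\xi\|-z_\alpha)$. See van der Vaart (1998, proofs of Theorems 7.2 and 15.4) for these two steps. Letting $\epsilon\to0$ proves (a) and (b).

**Part (c).** Only (D1) and (D3) can occur. By (7) and the domination in the proof of Lemma 2, the squared Hellinger distance between $p_{\beta,\Pi_L}$ and $p_L$ is $O(\kappa_L^2)$. The total variation distance between their $L$-fold products is therefore $O(\sqrt L\kappa_L)$, which tends to zero. ∎

### A.4 Proof of Theorem 3

By Lemma 2(b), the squared Hellinger distance between $q_L$ and $p_L$ is $O(1/L)$. Hence

$$\|q_L^{\otimes k}-p_L^{\otimes k}\|_{\rm TV}\le C\sqrt{k/L}\quad\text{for all }k. \tag{10}$$

Since $n=o(L)$, we may suppose that the first $n$ SNPs are drawn from $p_L$.

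**The estimated gradient.** Put $\rho=m^2/\sqrt L$ and

$$\ell_L(u,v)=\int f_{u,v}\,s_Lp_L=\kappa_L^{-1}E\{v\gamma\sin(u\gamma)\cos(vW)\}.$$

By Lemma 1, $E\hat\ell=\kappa_L\ell_L+\rho\,\ell_L^0$, where $\ell^0_L(u,v)=uv\,E\cos(vY)$. Both $|\ell_L|$ and $|\ell_L^0|$ are at most $|uv|$. Also $\|\mathbf d(z)\|\le C(1+|x|)$, so

$$\|\hat\ell-E\hat\ell\|=O_P(n^{-1/2})=O_P(\rho\,m^{-3/2}).$$

Under condition (i), $\rho/\kappa_L=O(1/m)$. Under condition (ii), we have $\kappa_L\le E\gamma^4/\kappa_L\le1/m$, and independence gives

$$|\ell_L^0-\ell_L|\le|uv|\Big(\frac{v^2b^2\kappa_L}{2}+\frac{u^2E\gamma^4}{6\kappa_L}\Big),$$

so $\|\ell_L^0-\ell_L\|=O(1/m)$. In both cases,

$$\tilde\ell:=\hat\ell/(\kappa_L+\rho)=\ell_L+O_P(1/m)\quad\text{in }\mathcal H. \tag{11}$$

**The estimated score.** The empirical part of $\hat\Sigma$ is within $O_P(n^{-1/2})=o_P(1/m)$ of its mean in operator norm. Since $\|\hat w\|^2\le m$, this and (11) give

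$$V_L:=\int\hat f^2p_L\le1+o_P(1),\qquad\langle\hat w,\ell_L\rangle=\langle\hat w,\tilde\ell\rangle+o_P(1).$$

The vector $\hat w$ maximizes $\langle w,\tilde\ell\rangle/\langle w,\hat\Sigma w\rangle^{1/2}$, and the maximum equals $\langle\hat w,\tilde\ell\rangle$. For fixed $w$ with $f_w:=\langle w,\mathbf f\rangle\ne0$, this ratio tends in probability to $\int f_wsp/\|f_w\|_{L^2(p)}$. The functions $f_w$ are dense in $\mathcal F$, because $f_{u,v}$ is continuous in $(u,v)$ and $\omega$ has a positive density. Therefore $\langle\hat w,\ell_L\rangle\ge\sqrt J-o_P(1)$.

In the other direction, $\hat f$ lies in the $L^2(p_L)$-closure of the span of the $f_{u,v}$, so (4) gives $\langle\hat w,\ell_L\rangle\le\{V_LI(\Pi_L)\}^{1/2}/\kappa_L$. With (8), we conclude that

$$V_L\to1\quad\text{and}\quad\langle\hat w,\ell_L\rangle\to\sqrt J\quad\text{in probability}. \tag{12}$$

**Its moments under the alternative.** Put $\Delta=\beta_L-b$, so that $\sqrt L\kappa_L\Delta\to t/\sqrt J$. By (6) and the inequality $|\sin x-x|\le\min(x^2/2,|x|^3/6)$,

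$$\Big|\int f_{u,v}\,q_L-\Delta\kappa_L\ell_L(u,v)\Big|\le\min\big\{v^2\Delta^2\kappa_L,\ |u||v|^3|\Delta|^3E\gamma^4\big\}.$$

Under condition (i), $\Delta=O(m^{-3})$ and we use the first bound. Under condition (ii), $\Delta=O(1)$ and we use the second. In both cases, $\sqrt L$ times the left side has $\mathcal H$-norm $O(1/m)$. Combining this with $\|\hat w\|\le\sqrt m$, (10) and (12) gives

$$\sqrt N\int\hat f\,q_L\to t,\qquad\int\hat f^2q_L\to1\qquad\text{in probability}. \tag{13}$$

**The calibration.** Condition on the first $n$ SNPs. Passing to subsequences, we may treat $\hat f$ as a deterministic sequence of functions that satisfies (13) and $|\hat f|\le B$.

Fix $\delta\in(0,1)$ and let $k^*=\lfloor(1-\delta)N\rfloor$. On $[0,1-\delta]\times\mathbb R$, the function $\Psi$ has bounded derivatives of all orders and satisfies $\partial_\tau\Psi=-\frac12\partial_x^2\Psi$. Also $\Psi(0,0)=\alpha$. Write $\Psi_k=\Psi(k/N,S_k)$, and let $\Psi_k'$ and $\Psi_k''$ denote the $x$-derivatives at the same point. For $k\le k^*$, Taylor's theorem gives

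$$\Psi_k-\Psi_{k-1}=\frac{\Psi'_{k-1}\zeta_k}{\sqrt N}+\frac{\Psi''_{k-1}(\zeta_k^2-1)}{2N}+O(B^3N^{-3/2}).$$

The partial sums of the middle term have drift $O(|E\zeta_1^2-1|)$ and a martingale part with variance $O(B^4/N)$. Let $\tilde T_k$ denote the recursion (3) without truncation. By Doob's inequality, $\max_{k\le k^*}|\tilde T_k-\Psi_k|\to0$ in probability.

Kolmogorov's inequality gives $\max_k|S_k|=O_P(1)$, and $\Psi$ is bounded away from 0 and 1 on compact subsets of $[0,1-\delta]\times\mathbb R$. Hence $\min_{k\le k^*}\min(\tilde T_k,1-\tilde T_k)$ is bounded away from zero in probability. The untruncated value of $B|h_k|$ is $O(\sqrt{m/N})=o(m/\sqrt L)$. By induction on $k$, no truncation occurs up to time $k^*$, with probability tending to one.

Thus $T_{k^*}-\Psi_{k^*}\to0$ in probability. By (13) and Lyapunov's theorem, $S_{k^*}$ converges in law to $S\sim N\{(1-\delta)t,1-\delta\}$.

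If the remaining $N-k^*$ SNPs were drawn from $p_L$, then $(T_k)_{k\ge k^*}$ would be a martingale with values in $[0,1]$. By (10), drawing them from $q_L$ instead changes the expectation of any $[0,1]$-valued function by at most $C\sqrt\delta+o(1)$, where $C$ does not depend on $\delta$. Since $E\Psi(1-\delta,S)=P[N\{(1-\delta)t,1\}\in A]$, we obtain

$$\limsup_L\big|ET_N-P[N\{(1-\delta)t,1\}\in A]\big|\le C\sqrt\delta.$$

By the concavity of $x(1-x)$, we also obtain

$$\limsup_LE\{T_N(1-T_N)\}\le E\big[\Psi(1-\delta,S)\{1-\Psi(1-\delta,S)\}\big]+C\sqrt\delta.$$

Letting $\delta\to0$ proves both claims. ∎

### A.5 Proof of Proposition 1

For a fixed design, $I(\Pi)$ is the squared norm of the projection of the score for $\beta$ on $\mathcal F$.

**(a)** With $r=y-bx$, the function (2) can be written as

$$f_{u,v}=e^{(u^2+b^2v^2)/2}\{\cosh(buv)\sin(ux)\sin(vr)+\sinh(buv)\cos(ux)\cos(vr)\}.$$

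As $u\to0$, $f_{u,u}/u^2$ tends to $f_0=xr+b$ and is dominated by $C(1+|xr|)$, which lies in $L^2(p)$. Hence $f_0\in\mathcal F$. By Lemma 1, its covariance with the score is $\kappa$. Under the null,

$$f_0(Z)=\gamma W+eW-b\gamma e-b(e^2-1),$$

which has variance $(1+\kappa)(\sigma_W^2+b^2)+b^2$. So $I(\Pi)\ge I_0$.

If $\gamma$ and $W$ are normal, then $Z$ is a centered bivariate normal vector. The scores for $\beta$, $\kappa$ and $\sigma_W^2$ all lie in the three-dimensional space of centered quadratic forms. The last two are linearly independent. They are orthogonal to $\mathcal F$, because $Ef_{u,v}=0$ for all values of $\kappa$ and $\sigma_W^2$. Together with $f_0$ they span the space. The projection of the score for $\beta$ on $\mathcal F$ is therefore a multiple of $f_0$, which gives equality.

**(b)** When $b=0$, $f_{u,v}$ is a multiple of $\sin(ux)\sin(vy)$. By uniqueness of Fourier transforms, $\mathcal F$ consists of all functions in $L^2(p)$ that are odd in each argument. The score $-E(\gamma\mid X)\,h'(Y)/h(Y)$ is such a function, which gives the formula.

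By Cauchy–Schwarz, the two factors in the formula are at least $\kappa^2/(1+\kappa)$ and $1/\sigma_W^2$. Equality in the second requires $h'/h$ to be linear, so $W$ is normal. For the first, let $p_X$ be the density of $X$. Equality requires $E(\gamma\mid X=x)=x+p_X'(x)/p_X(x)$ to be linear, so $X$ is normal, and hence so is $\gamma$.

Finally, let $W$ be normal, and let $\gamma$ equal $\pm M$ with probability $\pi/2$ each and zero otherwise. As $\pi\to0$, dominated convergence gives

$$E[\{E(\gamma\mid X)\}^2]/\pi^2\to M^2e^{-M^2}\int\sinh^2(Mx)\,\phi(x)\,dx=M^2\sinh(M^2).$$

Since $\kappa=\pi M^2$, the ratio $I(\Pi)/I_0$ tends to $\sinh(M^2)/M^2$, which is unbounded in $M$. ∎
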